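\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of the universality of the Wigner-Gurau limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnin proved that the moments of Gurau's resolvent trace of a Wigner tensor converge to the Fuss-Catalan numbers, with bias $\cO(1/N)$ and variance $\cO(1/N^2)$. We give a short proof which obtains both estimates at once and uses no hypertrees and no melonic graphs. We factor an explicit radial weight out of the partition function, viewed as a formal power series. Independence of the entries shows that what is left has bounded coefficients, and a three-term recurrence for the radial weight gives the Fuss-Catalan equation.
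\\ For tensors of order $p\geq3$, the same argument gives convergence in probability with only $2p/(p-1)$ moments, and without symmetry of the law of the entries.
\end{abstract}

\tableofcontents

\section{Introduction}

Wigner's theorem says that the normalized traces of the powers of a large random symmetric matrix converge to the moments of the semicircle law. For a symmetric tensor, Gurau \cite{gurau} defined a resolvent trace through the partition function of a Gaussian $p$-spin model. The coefficients $I_n$ of its expansion play the role of the traces of powers. For a Gaussian tensor, he found that the Catalan numbers are replaced by the Fuss-Catalan numbers.

Bonnin \cite{bonnin} proved that this limit is universal. His proof expands $I_n$ over maps and partitions of their edges, and shows that double hypertrees dominate. It then puts these in correspondence with melonic graphs and counts the rooted melonic maps. The variance requires a further study of pairs of hypergraphs. Bonnin and Bordenave \cite{freeness} gave another route to the limit of each trace invariant, by Schwinger-Dyson equations and comparison with the Gaussian case. Bonnin and Imbert \cite{heavy} extended the hypertree method to heavy tails and proved a central limit theorem. All these arguments treat one trace invariant at a time, so that an enumeration is still needed to reach $I_n$.

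Here we never separate the trace invariants. The $I_n$ are, up to constants, the coefficients of the logarithm of the partition function. We estimate the partition function itself, where independence of the entries can be used directly, and we take the logarithm last.

\subsection{Model and main results}

\paragraph{Symmetric tensors.}
Fix $p\geq 2$. Let $\mathcal S_p(N)$ be the space of real arrays $\T=(\T_{i_1\ldots i_p})$, with indices in $\{1,\ldots,N\}$, that are invariant under permutation of the indices. Such a tensor is determined by the entries $\T_\alpha$, where $\alpha$ always denotes a nondecreasing $p$-tuple. For $\phi\in\R^N$ we write
\[ \T\cdot\phi^p:=\sum_{i_1,\ldots,i_p}\T_{i_1\ldots i_p}\phi_{i_1}\cdots\phi_{i_p}. \]

\paragraph{Maps and invariants.}
A $p$-regular combinatorial map is a pair $b=(\sigma,\tau)$ of permutations of a finite set of halfedges. The cycles of $\sigma$, called vertices, have length $p$. Those of $\tau$, called edges, have length $2$. If $e_1(v),\ldots,e_p(v)$ are the edges containing the halfedges of the vertex $v$, the trace invariant of $b$ is
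\[ \Tr_b(\T):=\sum_{i:\{\text{edges}\}\to\{1,\ldots,N\}}\ \prod_{v}\T_{i(e_1(v))\ldots i(e_p(v))}. \]
Let $\mathcal B_n$ be the set of connected $p$-regular maps with $n$ vertices and one marked halfedge (the root), up to relabelling of the halfedges. The balanced invariants are
\[ I_0(\T):=N,\qquad I_n(\T):=\sum_{b\in\mathcal B_n}\Tr_b(\T)\quad(n\geq1). \]
For $p=2$ this is $\Tr(\T^n)$.

\paragraph{Wigner tensor.}
For each $N$, let $\T\in\mathcal S_p(N)$ be random, and assume that
\begin{itemize}
\item[$(i)$] the entries $\T_\alpha$ are independent and centered;
\item[$(ii)$] $\E\T_\alpha^2=1/(p-1)!$ whenever the $p$ indices of $\alpha$ are distinct;
\item[$(iii)$] the moments are bounded: $\sup_{N,\alpha}\E|\T_\alpha|^m<\infty$ for each $m\geq1$.
\end{itemize}
The entries need not have the same law. We call $\W=\W_N:=N^{-(p-1)/2}\,\T$ a \emph{Wigner tensor}. The limiting moments $\mu_n=\mu_n^{(p)}$ are
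\[ \mu_{2k}:=F_p(k)=\frac1{pk+1}\binom{pk+1}{k},\qquad \mu_{2k+1}:=0. \]
By Lagrange inversion, $M(t):=\sum_{n\geq0}\mu_nt^n$ is the formal power series solving
\begin{equation}\label{eq:M}
M=1+t^2M^p.
\end{equation}

The following statement contains Theorems 1 and 2 of \cite{bonnin}.

\begin{theorem}[Moments convergence and variance]\label{thm:main}
Let $p\geq2$ and let $(\W_N)_{N\geq1}$ be Wigner tensors of order $p$. For all $n\geq0$ and $r\geq1$,
\begin{equation}\label{eq:main}
\sup_{N}\ \E\,\big|I_n(\W_N)-N\mu_n\big|^r<\infty .
\end{equation}
In particular,
\[ \E\left[\frac1NI_n(\W_N)\right]=\mathbf 1_{n\text{ even}}\,F_p\left(\frac n2\right)+\cO\left(\frac1N\right),
\qquad \Var\left[\frac1NI_n(\W_N)\right]=\cO\left(\frac1{N^2}\right). \]
\end{theorem}

\paragraph{The two lemmas.}
All series in this paper are formal, and expectations are taken coefficient by coefficient. A random variable depending on $N$ is said to be $\cO(N^a)$ if its $L^r$ norm is $\cO(N^a)$ for every finite $r$. A series is $\cO(N^a)$ if each of its coefficients is. No uniformity in $r$ or in the coefficient is required.

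Let $\phi$ be a standard Gaussian vector of $\R^N$, independent of $\W$, and let $\E_\phi$ be the expectation over $\phi$ only. Set
\[ H(\phi):=\frac{\W\cdot\phi^p}{p},\qquad V(\phi):=\frac{\|\phi\|^{2p}}{2pN^{p-1}},\qquad Z(t):=\E_\phi\, e^{tH(\phi)}. \]
The invariants are recovered from the partition function $Z$ by $\sum_nI_n(\W)t^n=N+ptZ'/Z$, see Proposition~\ref{prop:Z}. The proof consists in writing
\[ e^{tH}=e^{tH-t^2V}\cdot e^{t^2V}. \]
The first factor carries the tensor, and its average is bounded.

\begin{lemma}[Random factor]\label{lem:random}
For a Wigner tensor, $\E_\phi\, e^{tH-t^2V}=\cO(1)$.
\end{lemma}

The second factor does not depend on the tensor, and it produces the limit.

\begin{lemma}[Radial factor]\label{lem:radial}
There are deterministic series $A_0(t),A_1(t),\ldots$ with constant term $1$, depending on $p$ and $N$, such that
\begin{itemize}
\item[$(a)$] $\E_\phi\big[Q\,e^{t^2V}\big]=A_j\,\E_\phi Q$ for every homogeneous polynomial $Q(\phi)$ of degree $2j$;
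\item[$(b)$] $ptA_0'=N(A_1-A_0)$;
\item[$(c)$] $A_{j+1}/A_j=M+\cO(1/N)$ for every fixed $j\geq 0$.
\end{itemize}
\end{lemma}

Several ingredients come from earlier work. The closest is Gurau's computation \cite{gurau} for a Gaussian tensor. There $\E Z=\E_\phi e^{t^2V}$ is evaluated by a saddle point in the radial variable, and the replacement of $\E\log Z$ by $\log\E Z$ is justified by appeal to the replica trick or to melonic dominance. Lemma~\ref{lem:random} takes the place of that step, and gives universality and concentration at the same time. Comparing a partition function with its mean is classical for spin glasses at high temperature, and so is the use of independent copies of the spins to compute its moments \cite{alr,talagrand}. We apply these ideas to each Taylor coefficient. In a similar spirit, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{bcg} bound the coefficients of a characteristic polynomial rather than high traces. The recurrence behind Lemma~\ref{lem:radial} is an instance of the Euler-Gauss method of P\'etr\'eolle, Sokal and Zhu \cite[Section 13]{psz}. No result of these papers is assumed below.

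\paragraph{Two consequences.}
The proof also gives the two extensions considered in \cite{bonnin}. There, convergence in probability is obtained for entries with a symmetric law and $p$ moments in the i.i.d.\ case, or $p+1$ moments otherwise. These assumptions can be weakened.

\begin{corollary}[Few moments]\label{cor:few}
Let $p\geq3$. Assume $(i)$ and $(ii)$, and replace $(iii)$ by the uniform integrability of the family $(|\T_\alpha|^{2p/(p-1)})_{N,\alpha}$. Then, for each $n$, the sequence $I_n(\W_N)-N\mu_n$ is tight. In particular $I_n(\W_N)/N\to\mu_n$ in probability.
\end{corollary}

The next statement recovers Theorem 3 of \cite{bonnin}. We write $\W\cdot u^k\in\mathcal S_{p-k}(N)$ for the contraction of $k$ indices of $\W$ with a vector $u$.

\begin{corollary}[Contracted tensor]\label{cor:contr}
Let $\W_N$ belong to the Gaussian Orthogonal Tensor Ensemble (Section~\ref{sec:gote}), let $u=u_N$ be deterministic unit vectors, and let $0\leq k\leq p-2$. For each $n$,
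\[ \frac1NI_n\big(N^{k/2}\,\W_N\cdot u^k\big)=\binom{p-1}{k}^{-n/2}\mu_n^{(p-k)}+\cO\left(\frac1N\right). \]
\end{corollary}

\subsection{Going further}
Our argument sees only the sums $I_n$. It does not give the limit of an individual $\Tr_b$, which is an intermediate result of \cite{bonnin} and matters for tensor freeness \cite{freeness}. It would be interesting to know whether partition functions with several vectors $\phi$ can recover this finer information as cheaply.

\subsection{Organization of the paper}
Section~\ref{sec:back} contains the standard facts that we use, with their proofs. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:random} to~\ref{sec:end}. The two corollaries come last.

\section{Tensors and invariants}\label{sec:back}

\subsection{Generalities about random series}\label{sec:series}

By the inequalities of Minkowski and H\"older, a fixed polynomial in $\cO(1)$ random variables is $\cO(1)$. Hence sums, products and derivatives of $\cO(1)$ series are $\cO(1)$. If $F=\cO(1)$ has no constant term, then $e^F$ and $1/(1+F)$ are also $\cO(1)$, because each of their coefficients is a fixed polynomial in finitely many coefficients of $F$. This holds for series in any fixed number of variables.

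We also recall that, for independent centered variables $\eta_1,\ldots,\eta_N$ and an even integer $r$,
\begin{equation}\label{eq:sqrt}
\|\eta_1+\cdots+\eta_N\|_{L^r}\leq C_r\sqrt N\,\max_i\|\eta_i\|_{L^r}.
\end{equation}
Indeed, in the expansion of the $r$-th moment, a term vanishes if some index occurs exactly once, and only $\cO(N^{r/2})$ terms remain.

\subsection{The partition function}

The next identity is due to Gurau \cite{gurau}; see also \cite{bonnin}, and \cite{jkm} for its formulation with matchings and cumulants. It translates the definition of $I_n$, and it is the only place where maps are used.

\begin{proposition}\label{prop:Z}
For every $\W\in\mathcal S_p(N)$, we have $\sum_{n\geq0}I_n(\W)\,t^n=N+pt\,Z'(t)/Z(t)$.
\end{proposition}

\begin{proof}
For $n\geq1$, fix a permutation $\sigma$ of $np$ halfedges with $n$ cycles of length $p$. Wick's formula gives $\E_\phi(\W\cdot\phi^p)^n=\sum_\tau\Tr_{(\sigma,\tau)}(\W)$, where $\tau$ runs over all pairings of the halfedges. Let $K_n$ be the same sum restricted to connected maps. Trace invariants are multiplicative over connected components, so the exponential formula gives
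\[ \log Z=\sum_{n\geq1}\frac{K_n}{n!\,p^n}\,t^n . \]
The $n!\,p^n$ permutations commuting with $\sigma$ act on the pairs $(\tau,\text{root})$ with $(\sigma,\tau)$ connected, and the orbits are the elements of $\mathcal B_n$. The action is free: by connectedness, a permutation that commutes with $\sigma$ and $\tau$ and fixes the root fixes every halfedge. Thus $npK_n=n!\,p^nI_n$, that is, $\log Z=\sum_{n\geq1}I_nt^n/(np)$. It remains to differentiate.
\end{proof}

\subsection{Gaussian Orthogonal Tensor Ensemble}\label{sec:gote}

Let $d_\alpha\leq p!$ be the number of distinct rearrangements of $\alpha$, and set
\[ \phi_\alpha:=\phi_{\alpha_1}\cdots\phi_{\alpha_p},\qquad X_\alpha:=\frac{d_\alpha}{p}\,\W_\alpha,\qquad v_\alpha:=\frac{d_\alpha}{pN^{p-1}}. \]
Then, for all $\phi,\psi\in\R^N$,
\begin{equation}\label{eq:cov}
H(\phi)=\sum_\alpha X_\alpha\phi_\alpha,\qquad \sum_\alpha v_\alpha\phi_\alpha\psi_\alpha=\frac{\langle\phi,\psi\rangle^p}{pN^{p-1}}.
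\end{equation}
The Gaussian Orthogonal Tensor Ensemble is the case where the $X_\alpha$ are independent with laws $\mathcal N(0,v_\alpha)$. By \eqref{eq:cov} it is orthogonally invariant, and for fixed $\phi$ the variance of $H(\phi)$ is $2V(\phi)$. This explains the choice of $V$.

For a general tensor, we compare the cumulants $\kappa_m(X_\alpha)$ with their values in this ensemble:
\[ \delta_{m,\alpha}:=\kappa_m(X_\alpha)-\mathbf 1_{m=2}\,v_\alpha\qquad(m\geq1). \]
Assumption $(ii)$ says exactly that $\delta_{2,\alpha}=0$ when the indices of $\alpha$ are distinct.

\section{Convergence of the moments}

\subsection{Proof of Lemma \ref{lem:random}}\label{sec:random}

\begin{proof}[Proof of Lemma \ref{lem:random}]
Write $\E_\phi e^{tH-t^2V}=\sum_nq_nt^n$ and fix an even integer $r$. We must show that $\E q_n^r$ is bounded in $N$. Take independent copies $\phi^{(1)},\ldots,\phi^{(r)}$ of $\phi$, formal variables $t_1,\ldots,t_r$, and put $y_\alpha:=\sum_at_a\phi^{(a)}_\alpha$. Then $\E q_n^r$ is the coefficient of $(t_1\cdots t_r)^n$ in
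\[ \E\exp\Big(\sum_\alpha X_\alpha y_\alpha-\sum_at_a^2V(\phi^{(a)})\Big). \]
Integrate over the tensor first. By independence of the $X_\alpha$ and the definition of cumulants, this series equals $\E e^\Lambda$, where
\begin{align}
\Lambda&:=\sum_{m\geq1}\frac1{m!}\sum_\alpha\kappa_m(X_\alpha)\,y_\alpha^m-\sum_at_a^2V(\phi^{(a)})\notag\\
&\phantom{:}=\sum_{a<b}t_at_b\,\frac{\langle\phi^{(a)},\phi^{(b)}\rangle^p}{pN^{p-1}}+\sum_{m\geq1}\frac1{m!}\sum_\alpha\delta_{m,\alpha}\,y_\alpha^m.\label{eq:Lambda}
\end{align}
For the second line we expanded $\frac12\sum_\alpha v_\alpha y_\alpha^2$ by \eqref{eq:cov}: its terms with $a=b$ cancel the $t_a^2V(\phi^{(a)})$. Since $\Lambda$ has no constant term, by Section~\ref{sec:series} it suffices to prove that $\Lambda=\cO(1)$.

For $a\neq b$ we have $\langle\phi^{(a)},\phi^{(b)}\rangle=\cO(\sqrt N)$ by \eqref{eq:sqrt}. So the first sum in \eqref{eq:Lambda} is $\cO(N^{1-p/2})$, hence $\cO(1)$.

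In the second sum, the term of index $m$ is homogeneous of degree $m$ in $t_1,\ldots,t_r$, so we may fix $m$. The coefficients of $y_\alpha^m$ are constant multiples of products of $pm$ standard Gaussian variables, so they are $\cO(1)$ uniformly in $\alpha$. By the triangle inequality it is enough that
\begin{equation}\label{eq:C}
\sum_\alpha|\delta_{m,\alpha}|=\cO(1).
\end{equation}
\begin{itemize}
\item For $m=1$, every term is zero.
\item For $m=2$, only the $\cO(N^{p-1})$ tuples with a repeated index contribute, each by $\cO(N^{1-p})$.
\item For $m\geq3$, there are at most $N^p$ terms, each $\cO(N^{-m(p-1)/2})$ by $(iii)$. This gives \eqref{eq:C} unless $(p,m)=(2,3)$.
\end{itemize}
For $(p,m)=(2,3)$ we bound the term directly. The coefficient of $t_at_bt_c$ is a constant multiple of
\[ \sum_{i=1}^N\xi_i\sum_{j\geq i}\delta_{3,(i,j)}\,\xi_j,\qquad\text{where }\ \xi_i:=\phi_i^{(a)}\phi_i^{(b)}\phi_i^{(c)}. \]
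The $\xi_j$ are independent, and they are centered because they have odd degree. By \eqref{eq:sqrt}, the inner sum is $\cO(N^{-3/2}\sqrt N)=\cO(1/N)$ uniformly in $i$. The whole sum is therefore $\cO(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:radial}}

\begin{proof}[Proof of Lemma \ref{lem:radial}]
If $Q$ is homogeneous of degree $2j$, Gaussian integration by parts and Euler's identity give
\[ \E_\phi\big[\|\phi\|^2Q\big]=\sum_i\E_\phi\big[\partial_i(\phi_iQ)\big]=(N+2j)\,\E_\phi Q. \]
Iterating, we obtain $(a)$ with
\[ A_j(t):=\sum_{k\geq0}\frac1{k!}\left(\frac{t^2}{2pN^{p-1}}\right)^{k}\ \prod_{l=j}^{j+pk-1}(N+2l). \]
For $k\geq1$, replacing $j$ by $j+1$ increases the product by $2pk\prod_{l=j+1}^{j+pk-1}(N+2l)$. For $j=0$, this is $(b)$. For any $j$, taking out the first $p-1$ factors and shifting $k$ by one gives
\[ A_{j+1}-A_j=c_j\,t^2A_{j+p},\qquad c_j:=\prod_{l=j+1}^{j+p-1}\Big(1+\frac{2l}N\Big)=1+\cO\Big(\frac1N\Big). \]
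Dividing by $A_j$, we see that the ratios $R_j:=A_{j+1}/A_j$ satisfy
\[ R_j=1+c_j\,t^2R_jR_{j+1}\cdots R_{j+p-1}. \]
Compare this with $M=1+t^2M^p$. The coefficients of order $0$ and $1$ agree, and the coefficient of order $n\geq2$ on the right involves only coefficients of order at most $n-2$. By induction on $n$, the coefficient of $t^n$ in $R_j$ is $\mu_n+\cO(1/N)$ for every fixed $j$. This is $(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $e^{tH-t^2V}=\sum_nt^nQ_n(\phi)$. Since $H$ and $V$ are homogeneous of degrees $p$ and $2p$, the polynomial $Q_n$ is homogeneous of degree $pn$. By Lemma~\ref{lem:random}, $q_n=\E_\phi Q_n$ is $\cO(1)$. Multiply by $e^{t^2V}$ and integrate over $\phi$. The terms with $pn$ odd vanish by symmetry, so Lemma~\ref{lem:radial}$(a)$ gives
\[ Z=A_0\,Y,\qquad Y:=\sum_{n\geq 0,\ pn\text{ even}}t^n\,q_n\,\frac{A_{pn/2}}{A_0}. \]
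By $(c)$, each $A_j/A_0$ is a product of $j$ series that are $\cO(1)$. Hence $Y=\cO(1)$. As $Y$ has constant term $1$, also $Y'/Y=\cO(1)$. Proposition~\ref{prop:Z}, then $(b)$ and $(c)$, now give
\[ \sum_{n\geq0}I_n(\W)\,t^n=N+pt\frac{A_0'}{A_0}+pt\frac{Y'}{Y}=N\frac{A_1}{A_0}+\cO(1)=NM+\cO(1). \]
This is \eqref{eq:main}. The estimates on the mean and the variance follow from the cases $r=1$ and $r=2$.
\end{proof}

\begin{remark}\label{rem:C}
The law of the tensor was used only in Lemma~\ref{lem:random}. By the proof of that lemma, \eqref{eq:main} holds as soon as the entries $\W_\alpha$ are independent, have finite moments of all orders, and satisfy \eqref{eq:C} for every $m\geq1$.
\end{remark}

\subsection{Few finite moments}

\begin{proof}[Proof of Corollary \ref{cor:few}]
Let $\beta:=2p/(p-1)\in(2,3]$ and $\varepsilon_\alpha:=\E|\W_\alpha|^\beta=N^{-p}\,\E|\T_\alpha|^\beta$, so that $\sum_\alpha\varepsilon_\alpha=\cO(1)$. Truncate by setting $\widehat\W_\alpha:=\W_\alpha\mathbf 1_{|\W_\alpha|\leq1}$. Since $\W_\alpha$ is centered,
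\begin{align*}
|\E\widehat\W_\alpha|&=\big|\E[\W_\alpha\mathbf 1_{|\W_\alpha|>1}]\big|\leq\varepsilon_\alpha,\\
|\Var\,\W_\alpha-\Var\,\widehat\W_\alpha|&=\E[\W_\alpha^2\mathbf 1_{|\W_\alpha|>1}]+(\E\widehat\W_\alpha)^2\leq2\varepsilon_\alpha,\\
|\kappa_m(\widehat\W_\alpha)|&\leq C_m\,\E|\widehat\W_\alpha|^m\leq C_m\varepsilon_\alpha\qquad(m\geq3).
\end{align*}
The last line uses the moment-cumulant formula and H\"older's inequality. The variances of the $\T_\alpha$ are bounded, so $\W$ satisfies \eqref{eq:C} for $m=2$ as before. It follows that $\widehat\W$ satisfies \eqref{eq:C} for every $m$. By Remark~\ref{rem:C}, $I_n(\widehat\W)-N\mu_n=\cO(1)$. Finally, by uniform integrability,
\[ \mathbb P(\widehat\W\neq\W)\leq N^{-p}\sum_\alpha\E\Big[|\T_\alpha|^\beta\,\mathbf 1_{|\T_\alpha|>N^{(p-1)/2}}\Big]\longrightarrow0. \qedhere \]
\end{proof}

\subsection{The contracted tensor}

\begin{proof}[Proof of Corollary \ref{cor:contr}]
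The law of $\W$ is orthogonally invariant, and so is $I_n$ by Proposition~\ref{prop:Z}. We may thus take for $u$ the first basis vector. Put $p':=p-k$ and consider the tensor of order $p'$ with entries
\[ \W'_{i_1\ldots i_{p'}}:=\binom{p-1}{k}^{1/2}N^{k/2}\,\W_{1\ldots1\,i_1\ldots i_{p'}}. \]
Up to symmetry these entries are independent centered Gaussian variables, with variances $\cO(N^{1-p'})$. When $i_1,\ldots,i_{p'}$ are distinct and different from $1$, the variance is
\[ \binom{p-1}{k}N^k\,\frac{k!}{(p-1)!\,N^{p-1}}=\frac1{(p'-1)!\,N^{p'-1}}. \]
Only $\cO(N^{p'-1})$ tuples are not of this kind. So $\W'$ satisfies \eqref{eq:C} at order $p'$ for $m=2$, and all its other cumulants vanish. We conclude by Remark~\ref{rem:C}, since $I_n$ is homogeneous of degree $n$.
\end{proof}

\end{document}
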